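\documentclass[11pt,notitlepage,tightenlines,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,mathtools,dsfont}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sol}{sol}
\newcommand{\id}{\mathds{1}}
\newcommand{\idc}{\mathrm{id}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\PPT}{\mathrm{PPT}}
\newcommand{\SEP}{\mathrm{SEP}}
\newcommand{\KEP}{\mathrm{KEP}}
\newcommand{\SDP}{\mathrm{SDP}}
\newcommand{\ea}{E^{\mathrm{a}}}
\newcommand{\ten}{E^\tau_N}
\newcommand{\dom}{\vartriangleleft}
\newcommand{\deff}[1]{\textbf{\emph{#1}}}

\begin{document}

\title{Analytic tempering and the entanglement cost of quantum channels}
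\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The tempered negativity of Lami and Regula [J.\ Phys.\ A 56, 035302 (2023)] bounds from below the entanglement needed to simulate a quantum channel, but it vanishes on every finite-dimensional channel whose Choi state has full rank. Here we replace its single witness with an analytic family of witnesses. We obtain a stronger bound, valid in any dimension, at every error below one, and for all protocols that preserve entanglement-breaking or PPT-binding channels. In finite dimension the bound needs no regularisation, and it dominates both the regularised tempered negativity and the regularised PPT relative entropy of entanglement. It is approximated by semidefinite programs of polynomial size that include the optimisation over inputs. We use it to determine which cyclic dephasing channels can be manipulated reversibly. For qubit dephasing it is asymptotically tight at high noise, where it exceeds the earlier bounds by an unbounded factor. The main technical step identifies the bound with the derivative of a complex interpolation norm.
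\end{abstract}

\maketitle

\section{Introduction}

Thermodynamics suggests two ways of measuring the worth of a resource: by what can be extracted from it, and by what must be spent to produce it. When the two answers agree, the theory is reversible and one number governs all conversions. For a quantum channel the first answer is a capacity, and the second is a simulation cost. If entanglement is free, the two coincide by the quantum reverse Shannon theorem~\cite{QRST}. If classical communication is free and entanglement must be paid for, one arrives at the entanglement cost of a channel~\cite{Berta2013,Wilde2018}, for which no general single-letter formula is known.

Lami and Regula~\cite{LRchannels}, building on their work on states~\cite{LRstates}, studied this cost under all protocols that cannot create entanglement. Lower bounds in this setting apply to every smaller class of protocols, including local operations and classical communication (LOCC). They proved that the cost is at least the tempered negativity of the channel whenever the error stays below $1/2$, and deduced that a certain qutrit channel is irreversible.

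To our knowledge, the computable bounds available in this setting belong to two families. The first consists of the tempered negativity, recently evaluated on flower states~\cite{SenLami}, and of a restricted version with which Kondra et al.~\cite{Kondra} obtained an exponential strong converse. These quantities see only the support of a state, and arbitrarily weak white noise sends them to zero. The second consists of lower bounds on the regularised relative entropy of entanglement~\cite{Piani,WangDuan,WJZ,FFF}; see also~\cite{Ao,Brinster}. These tolerate noise, but the same relative entropy also bounds distillation from above, so they cannot show that a state is irreversible under the corresponding maximal class of operations.

In this work we give a bound that dominates the first family and the semidefinite bounds of the second, and that can lie strictly above both families. We let the witness depend analytically on a complex parameter, pin it to the identity at one boundary point, and use its derivative there as an observable. The resulting quantity is single letter even when inputs may be entangled across channel uses, and it is efficiently approximated by semidefinite programs (SDPs). It shows that irreversibility already occurs for the qubit dephasing channel, with an unbounded ratio of cost to capacity.

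Two recent papers are close to ours. Lami~\cite{LamiPPT} placed a state inside an analytic family and applied Hirschman's inequality to its trace norm and negativity, obtaining \emph{upper} bounds on PPT distillation. Families of that kind appear here on the dual side of our \emph{lower} bound on the cost. Parentin and Ganardi~\cite{PG} proved that the entanglement cost of states obeys a strong converse, also under non-entangling operations. The novelty of our theorem thus lies in the value of the bound and in its computability, more than in the range of errors. Our proof does not use their result.

The paper is laid out as follows. Section~\ref{sec:prelim} collects definitions and the classical theorems that we use. Section~\ref{sec:witness} introduces analytic tempering for states. Section~\ref{sec:main} extends it to channels and contains the main theorem. Section~\ref{sec:irrev} treats dephasing channels and compares our bound with earlier ones. Section~\ref{sec:proofs} proves two technical lemmas.

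\section{Preliminaries}\label{sec:prelim}

\subsection{Quantum systems and channels}

Logarithms are natural and rates are in nats, so that a qubit counts as $\ln 2$. A \deff{channel} $\Lambda:A\to B$ is a completely positive and trace preserving map between the trace class operators on two separable Hilbert spaces. We write $\|\cdot\|_\Diamond$ for the diamond norm and $\idc_M$ for the identity channel in dimension $M$. Bipartite operators act on $RB$, where the reference $R$ is held by the sender. In finite dimension we set $D\coloneqq d_Rd_B$. The unnormalised Choi operator of $\Lambda$ is $J\coloneqq\sum_{a,b}|a\rangle\langle b|\otimes\Lambda(|a\rangle\langle b|)$. Operators on $R$ are tacitly tensored with $\id_B$.

\subsection{Separability, negativity, and tempering}

The superscript $\Gamma$ denotes transposition of $B$, and $\sigma$ is \deff{PPT} if $\sigma\geq0$ and $\sigma^\Gamma\geq0$. The symbol $\K$ stands for either the separable states, $\SEP$, or the PPT states, $\PPT$. The \deff{tempered logarithmic negativity} and the \deff{tempered robustness}~\cite{LRstates} are given by
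\begin{align}
\ten(\omega)&\coloneqq\ln\sup\left\{\Tr X\omega:\ \|X^\Gamma\|_\infty\leq1,\ \|X\|_\infty=\Tr X\omega\right\},\label{ten}\\
1+2R^\tau_\K(\omega)&\coloneqq\sup\left\{\Tr X\omega:\ |\Tr X\sigma|\leq1\ \ \forall\sigma\in\K,\ \|X\|_\infty=\Tr X\omega\right\},\label{trob}
\end{align}
with $X$ Hermitian. The \deff{regularised relative entropy of entanglement} is
\begin{equation}
E^\infty_{r,\K}(\omega)\coloneqq\lim_{n\to\infty}\frac1n\min_{\sigma\in\K}D(\omega^{\otimes n}\|\sigma),\qquad D(\rho\|\sigma)\coloneqq\Tr\rho(\ln\rho-\ln\sigma).
\end{equation}
Each of these is extended to channels by taking the supremum over $\omega=[\idc\otimes\Lambda](\rho)$.

We will use the generalised quantum Stein's lemma~\cite{HY,LamiStein} in the following form. For every finite-dimensional $\omega$ there are operators $0\leq\Pi_n\leq\id$ such that
\begin{equation}\label{stein}
\Tr\Pi_n\omega^{\otimes n}\geq\frac12,\qquad -\frac1n\ln\max_{\sigma\in\PPT}\Tr\Pi_n\sigma\ \longrightarrow\ E^\infty_{r,\PPT}(\omega).
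\end{equation}

\subsection{Analytic functions}

An \deff{analytic family} is a bounded continuous function on the strip $0\leq\re z\leq1$, with scalar or matrix values, that is analytic in the interior. Below, $t$ ranges over $\mathbb{R}$ and $\theta\in(0,1)$. We rely on four classical results.

\emph{Hirschman's inequality}~\cite{Hirschman,SBT}. A scalar analytic family $f$ satisfies
\begin{equation}\label{hirschman}
\ln|f(\theta)|\leq\int\Big[(1-\theta)\beta_{1-\theta}(t)\ln|f(it)|+\theta\beta_\theta(t)\ln|f(1+it)|\Big]dt .
\end{equation}
Here $\beta_\theta(t)\coloneqq\frac{\sin\pi\theta}{2\theta(\cosh\pi t+\cos\pi\theta)}$ is a probability density, which converges in $L^1$ to $\beta_0(t)\coloneqq\frac{\pi}{2(\cosh\pi t+1)}$ as $\theta\to0$. A special case is the three-line theorem, $|f(\theta)|\leq\sup_t|f(it)|^{1-\theta}\sup_t|f(1+it)|^\theta$.

\emph{Calder\'on duality}~\cite{Calderon}, \cite[Corollary~4.5.2]{BL}. Let $\mu,\mu'$ be norms on complex matrices of a fixed size, with duals $\nu,\nu'$ under the pairing $\Tr XZ$. Then
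\begin{equation}\label{calderon}
\sup_{\substack{\mu(X(it))\leq1\\ \mu'(X(1+it))\leq1}}|\Tr ZX(\theta)|=\inf_{F(\theta)=Z}\ \sup_t\max\left\{\nu(F(it)),\,\nu'(F(1+it))\right\},
\end{equation}
where $X$ and $F$ are analytic families. The supremum is unchanged if $X$ is required to vanish at infinity.

\emph{The matrix Fej\'er--Riesz theorem}~\cite[Chapter~2]{BW}. A matrix trigonometric polynomial that is positive definite on the unit circle can be written there as $aa^\dagger$ and as $b^\dagger b$, where $a,b$ are matrix polynomials invertible on the closed unit disc.

\emph{The matrix Carath\'eodory--Toeplitz theorem}~\cite[Chapter~2]{BW}. The \deff{Toeplitz matrix} of order $n$ of a matrix power series $c(w)=\sum_{m\geq0}c_mw^m$ is the lower triangular block matrix $(c_{a-b})_{0\leq a,b<n}$. This assignment respects sums, products and inverses. If the Toeplitz matrix has positive definite real part, then $c_0,\ldots,c_{n-1}$ are the first Taylor coefficients of a function $C$ that is analytic, with $\re C\geq0$, on a disc of radius larger than one. (The usual statement gives the unit disc; apply it to $c(\kappa w)$ with $\kappa$ slightly above one.)

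\section{Witnesses that depend on a complex parameter}\label{sec:witness}

All systems in this section are finite dimensional.

\subsection{A hierarchy of norms}

The constraint $\|X^\Gamma\|_\infty\leq1$ in~\eqref{ten} can be relaxed by iterating the partial transpose, as in the hierarchies of~\cite{WangDuan,WJZ,LMR}. We need a version of that construction for non-Hermitian operators.

Write $X\dom(S,T)$ if $\left(\begin{smallmatrix}S&X\\X^\dagger&T\end{smallmatrix}\right)\geq0$. Equivalently, $S,T\geq0$ and $X=\sqrt S\,C\sqrt T$ with $\|C\|_\infty\leq1$. This relation is preserved by sums and by tensor products. For Hermitian $X$, the condition $X\dom(S,S)$ means $\pm X\leq S$.

A \deff{chain} of length $k$ is a sequence $S_0,\ldots,S_k\geq0$ with $\pm S_i^\Gamma\leq S_{i+1}$. Sums and tensor products of chains are chains, and the trace does not decrease along a chain. A pair $(S,T)$ \deff{certifies} $X$ at level $2k$ if $X\dom(S_0,T_0)$ for two chains of length $k$ ending in $S$ and $T$. It certifies $X$ at level $2k+1$ if it certifies $X^\Gamma$ at level $2k$.

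For every $j\geq0$ we define four norms. Their unit balls consist of the operators certified at level $j$ by two elements of the following sets:
\begin{equation}
\begin{aligned}
\mu_j&:\ \{\id\}, &\qquad \nu_j&:\ \{S\geq0:\Tr S\leq1\},\\
\hat\mu_j&:\ \{\varrho\otimes\id_B:\varrho\geq0,\ \Tr\varrho\leq1\}, & \hat\nu_j&:\ \{S\geq0:\Tr_BS\leq\id_R\}.
\end{aligned}
\end{equation}
Thus $\mu_0$ is the operator norm, $\nu_0$ is the trace norm, $\mu_1(X)=\|X^\Gamma\|_\infty$, and $\nu_1(Z)=\|Z^\Gamma\|_1$ is the negativity~\cite{VW}. Our examples use only level $1$. The norms with a hat are needed only in Section~\ref{sec:proofs}.

\begin{lemma}\label{lem:norms}
The following hold for every $j$.
\begin{itemize}
\item[(a)] $\nu_j$ is dual to $\mu_j$, and $\hat\nu_j$ is dual to $\hat\mu_j$.
\item[(b)] All four norms are submultiplicative under tensor products.
\item[(c)] $\mu_j(\id)\leq1$, $\mu_{j+2}\leq\mu_j$, and $\nu_j(\sigma)\leq1$ for every PPT state $\sigma$.
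\item[(d)] $D^{-1}\|X\|_\infty\leq\mu_j(X)\leq\|X\|_2\leq D\|X\|_\infty$.
\item[(e)] $\mu_j(\mathcal N^\dagger(X))\leq\mu_j(X)$ if $\mathcal N$ is a tensor product of local channels.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For $j=0$ these are the duality of the operator and trace norms, and the SDP duality for the diamond norm~\cite{Watrous}. Duality passes from level $2k$ to level $2k+1$ because $\Tr X^\Gamma Z^\Gamma=\Tr XZ$.

For a unit ball $\B$ closed under adjoints, set $\sol\B\coloneqq\{X:X\dom(S,T)\text{ for some }S,T\in\B\}$. A Hermitian operator certified by $(S,T)$ is also certified by $(T,S)$, so its two chains can be replaced by their average. Hence the ball at level $2k+2$ is $\sol\B$, where $\B$ is the ball at level $2k+1$. It remains to show that $\sol$ commutes with taking the polar $\B^\circ$.

For Hermitian $S,T$, consider $\inf\{\frac12\Tr(SS'+TT'):Z\dom(T',S')\}$. If $S,T\geq0$, the block-matrix formula for the trace norm shows that this equals $\|\sqrt TZ\sqrt S\|_1=\max_{X\dom(S,T)}|\Tr XZ|$. Otherwise it is $-\infty$. Maximising over Hermitian $S,T\in\B$ and applying Sion's minimax theorem~\cite{Sion} gives
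\begin{equation}
\max_{X\in\sol\B}|\Tr XZ|=\min\left\{\tfrac12\left(\|S'\|_{\B^\circ}+\|T'\|_{\B^\circ}\right):Z\dom(T',S')\right\},
\end{equation}
where $\|\cdot\|_{\B^\circ}$ has unit ball $\B^\circ$. A rescaling $(T',S')\to(T'/\lambda,\lambda S')$ equalises the two terms without increasing their sum. So the right-hand side is the norm with unit ball $\sol(\B^\circ)$.

(b) Tensor the chains.

(c) A chain ending in $\id$ can be prolonged by $\id$. A chain ending in a PPT operator $\sigma$ can be prolonged by $\sigma^\Gamma,\sigma,\sigma^\Gamma,\ldots$

(d) By (c), $\mu_j\leq\max\{\mu_0,\mu_1\}\leq\|\cdot\|_2$. Since $\Tr\id=D$, we also have $\nu_j\leq D\mu_j\leq D\|\cdot\|_1$. Its dual is the first inequality.

(e) Both $\mathcal N^\dagger$ and $\Gamma\circ\mathcal N^\dagger\circ\Gamma$ are unital and completely positive. Apply them alternately along each chain.
\end{proof}

The hierarchy saturates quickly. The next argument is modelled on the convergence proof of~\cite{LMR}.

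\begin{lemma}\label{lem:sat}
Let $k\geq1$ and $c\coloneqq1+D/k$. Then $\mu_j\leq c\,\mu_{j+2l}$ for $j\in\{2k,2k+1\}$ and all $l\geq0$. Moreover, if $\nu_{2k}(Z)\leq1$, then every $\Pi\geq0$ on $n$ copies satisfies
\begin{equation}\label{sat}
|\Tr\Pi Z^{\otimes n}|\leq2k\,c^n\max_{\sigma\in\PPT}\Tr\Pi\sigma .
\end{equation}
\end{lemma}

\begin{proof}
Let $Z\dom(S_0,T_0)$, with chains of length $k$ whose last elements have trace at most one. The $k$ operators $S_{i+1}-S_i^\Gamma$ are positive, and their traces add up to at most one. One of them is therefore at most $\id/k$, and for this $i<k$ we have $S_i^\Gamma\geq-\id/k$. Cut the chain at $i$ and add $\id/k$ to its last element. It now ends in a PPT operator of trace at most $c$. Treat the second chain in the same way.

Both chains can now be prolonged indefinitely, so $\nu_{2k+2l}(Z)\leq c$. Partial transposition and duality give the first claim.

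For the second, put $\Sigma\coloneqq\sum_{m\leq i}\left(S_m^{\otimes n}+(S_m^{\otimes n})^\Gamma\right)$. Grouping $(S_m^{\otimes n})^\Gamma$ with $S_{m+1}^{\otimes n}$ shows that $\Sigma^\Gamma=\Sigma\geq S_0^{\otimes n}$. Thus $\Sigma$ is PPT, and $\Tr\Sigma\leq2kc^n$. The same applies to $T_0$, and $|\Tr\Pi Z^{\otimes n}|^2\leq\Tr[\Pi S_0^{\otimes n}]\Tr[\Pi T_0^{\otimes n}]$.
\end{proof}

\subsection{Analytic tempering}

In~\eqref{ten} one operator has to obey two norm constraints. We impose them instead on opposite sides of a strip.

\begin{Def}
Let $\W_j$ be the set of analytic families $X$ with
\begin{equation}
\|X(it)\|_\infty\leq1,\qquad\mu_j(X(1+it))\leq1\qquad\text{for all }t .
\end{equation}
Call $X\in\W_j$ \deff{tempered} if it extends analytically to a neighbourhood of $0$ and $X(0)=\id$. The \deff{analytically tempered negativity} is
\begin{equation}
\ea_j(\omega)\coloneqq\sup\left\{\Tr\omega X'(0):X\in\W_j\text{ tempered}\right\},\qquad\ea(\omega)\coloneqq\sup_j\ea_j(\omega).
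\end{equation}
\end{Def}

The operator $H=X'(0)$ is Hermitian, because $X(it)^\dagger X(it)=\id+it(H-H^\dagger)+O(t^2)\leq\id$ for both signs of $t$. The constant family $\id$ shows that $\ea_j\geq0$.

We compare $\ea_j$ with the complex interpolation norm
\begin{equation}
N_{j,\theta}(\omega)\coloneqq\sup_{X\in\W_j}|\Tr\omega X(\theta)|,\qquad E_{j,\theta}(\omega)\coloneqq\frac1\theta\ln N_{j,\theta}(\omega).
\end{equation}
By Lemma~\ref{lem:norms}(e), neither $\ea_j$ nor $N_{j,\theta}$ increases under local channels. The set $\W_j$ is invariant under vertical translations, so the three-line theorem on $0\leq\re z\leq\theta$ gives $|\Tr\omega X(\theta')|\leq N_{j,\theta}(\omega)^{\theta'/\theta}$ for $X\in\W_j$. It follows that
\begin{equation}\label{monotone}
\ea_j(\omega)\leq E_{j,\theta'}(\omega)\leq E_{j,\theta}(\omega)\qquad(0<\theta'\leq\theta).
\end{equation}

We now define an SDP that approximates both ends of~\eqref{monotone}. Let $1/\delta$ be a positive integer, and let $K_0$ be the least positive integer with $\frac{2D}{\delta}e^{-K_0\delta/2}\leq\big(\frac{\delta}{3K_0}\big)^3$. Set
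\begin{equation}\label{params}
L\coloneqq3K_0,\qquad K\coloneqq L/\delta=O\!\left(\delta^{-2}\ln(2D/\delta)\right),\qquad\theta_\delta\coloneqq\delta^2/L^3 .
\end{equation}
The variables are operators $g_0,\ldots,g_{2K-1}$ and $P$ on $RB$. Let $\mathbf G$ be the Toeplitz matrix of order $2K$ of $g(w)=\sum_mg_mw^m$, and let $\mathbf e$ be the column of $2K$ identity blocks. Then $\SDP_{j,\delta}(\omega)$ is the supremum of $L-\delta\Tr\omega P$ subject to
\begin{gather}
\begin{pmatrix}\id-\mathbf G\mathbf G^\dagger&(\id-\mathbf G)\mathbf e\\ \mathbf e^\dagger(\id-\mathbf G)^\dagger&P\end{pmatrix}\geq0,\label{C1}\\
\mu_j\Big(\sum\nolimits_m e^{L-m\delta}\zeta^mg_m\Big)\leq1+\delta\qquad\text{whenever }\zeta^{7K/\delta}=1.\label{C2}
\end{gather}
A Schur complement makes~\eqref{C1} linear, and each constraint in~\eqref{C2} consists of $O(j+1)$ linear matrix inequalities. The size of the program is thus polynomial in $D$, $j$ and $1/\delta$.

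\begin{lemma}[Finite approximation]\label{lem:sdp}
For all $j$, $\delta$ and all states $\omega$,
\begin{equation}\label{sandwich}
\SDP_{j,\delta}(\omega)-3\delta\leq\ea_j(\omega)\leq E_{j,\theta_\delta}(\omega)\leq\SDP_{j,\delta}(\omega)+53\delta .
\end{equation}
In particular, $E_{j,\theta}\to\ea_j$ as $\theta\to0$, uniformly over the states of a given system.
\end{lemma}

This is our main technical step, and its proof is postponed to Section~\ref{sec:proofs}. We record two consequences. The second turns an ordinary witness into a bound without requiring the equality constraint in~\eqref{ten}.

\begin{cor}\label{cor:add}
$\ea_j(\omega\otimes\omega')=\ea_j(\omega)+\ea_j(\omega')$.
\end{cor}

\begin{proof}
Tensor products of tempered families are tempered, which gives $\geq$. The right-hand side of~\eqref{calderon} and Lemma~\ref{lem:norms}(b) show that $N_{j,\theta}$ is submultiplicative. Letting $\theta\to0$ gives $\leq$.
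\end{proof}

\begin{cor}\label{cor:soft}
Let $\Pi$ be a projector with $\Tr\omega\Pi=1$, and let $-\Pi\leq W\leq\Pi$. For all $q\in(0,1)$ and $\lambda>0$,
\begin{equation}
\ea_j(\omega)\geq\frac{2\lambda q\,(\Tr\omega W-q)}{1-q^2}-\ln\kappa,\qquad
\kappa\coloneqq\max_{|w|=e^{-\lambda}}\mu_j\!\left(\frac{(1-q^2)\Pi+q(w^{-1}-w)W}{1-q^2w^2}\right).
\end{equation}
\end{cor}

\begin{proof}
Let $Y(z)$ be the argument of $\mu_j$ evaluated at $w=e^{-\lambda z}$. For $w=e^{i\varphi}$, its numerator has squared norm at most $(1-q^2)^2+4q^2\sin^2\varphi=|1-q^2w^2|^2$. Hence $X(z)\coloneqq\kappa^{-z}Y(z)$ lies in $\W_j$, and $\Tr\omega X(0)=1$. By Lemma~\ref{lem:sdp},
\begin{equation}
\ea_j(\omega)\geq\lim_{\theta\to0}\frac1\theta\ln\Tr\omega X(\theta)=\Tr\omega Y'(0)-\ln\kappa .
\end{equation}
Finally, $Y'(0)=2\lambda q(W-q\Pi)/(1-q^2)$.
\end{proof}

\section{Bounding the entanglement cost of a channel}\label{sec:main}

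\subsection{Quantum capacity and entanglement cost}

We adopt the framework of~\cite{LRchannels}. A channel $\Theta$ is \deff{$\K$-enforcing} if $[\idc\otimes\Theta](\rho)\in\K$ for all states $\rho$. These are the entanglement-breaking channels for $\K=\SEP$, and the PPT-binding channels for $\K=\PPT$. A \deff{KE-preserving process}, written $\Upsilon\in\KEP$, is a map, linear in each of its arguments, that sends channels to a channel and $\K$-enforcing channels to a $\K$-enforcing channel. Every LOCC protocol is of this kind. All statements below hold for both choices of $\K$.

The \deff{entanglement cost} $E^\varepsilon_{C,\KEP}(\Lambda)$ is the infimum of the rates $r$ for which there are $M_n\leq e^{nr}$ and $\Upsilon_n\in\KEP$ with
\begin{equation}
\limsup_{n\to\infty}\tfrac12\left\|\Upsilon_n(\idc_{M_n})-\Lambda^{\otimes n}\right\|_\Diamond\leq\varepsilon .
\end{equation}
The \deff{quantum capacity} $Q^\varepsilon_\KEP(\Lambda)$ is the supremum of the rates $r$ for which there are $M_n\geq e^{nr}$ and processes $\Upsilon_n\in\KEP$ with $n$ arguments such that
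\begin{equation}
\limsup_{n\to\infty}\tfrac12\left\|\Upsilon_n(\Lambda,\ldots,\Lambda)-\idc_{M_n}\right\|_\Diamond\leq\varepsilon .
\end{equation}
In both cases $M_n$ is a power of two. The main theorem of~\cite{LRchannels} states that, for $\varepsilon<1/2$,
\begin{equation}\label{LR}
E^\varepsilon_{C,\KEP}(\Lambda)\geq L^\tau_\K(\Lambda)\coloneqq\limsup_{n\to\infty}\frac1n\ln\left(1+R^\tau_\K(\Lambda^{\otimes n})\right)\geq\ten(\Lambda).
\end{equation}

\subsection{Analytically tempered negativity of a channel}

A \deff{finite output} of $\Lambda$ is a state $\omega=[\idc_R\otimes\mathcal P\circ\Lambda](\rho)$, where $R$ is finite dimensional and $\mathcal P$ is a channel with finite-dimensional output. We define $\ea_j(\Lambda)$, $\ea(\Lambda)$ and $N_{j,\theta}(\Lambda)$ as suprema over finite outputs.

If $\Lambda$ is finite dimensional, every finite output arises by local channels from one of the states
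\begin{equation}
\omega_\varrho\coloneqq\sqrt\varrho\,J\sqrt\varrho,\qquad\varrho\text{ a state on }R\cong A .
\end{equation}
The suprema may then be restricted to these states, for which $D=d_Ad_B$. The next lemma, also proved in Section~\ref{sec:proofs}, says that entangled inputs bring no advantage.

\begin{lemma}[Additivity for channels]\label{lem:add}
For finite-dimensional channels, $\ea_j(\Lambda\otimes\Lambda')=\ea_j(\Lambda)+\ea_j(\Lambda')$.
\end{lemma}

The link with the cost comes from a concentration estimate. We derive it from a differential inequality, in the manner of Herbst's argument~\cite{Ledoux}. For an operator $H$ on $RB$, let $H_n$ be the sum of its $n$ copies on $(RB)^n$.

\begin{lemma}\label{lem:mgf}
Let $X\in\W_j$ be tempered and $H=X'(0)$. Let $\xi$ be a state on $(RB)^n$ with $\nu_j(\xi)\leq V$, where $V\geq1$. If $s\geq0$ and $s\|H\|_\infty\leq1$, then
\begin{equation}
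\psi(s)\coloneqq\ln\Tr\xi e^{sH_n}\leq s\ln V+nD^2\|H\|_\infty s^2 .
\end{equation}
\end{lemma}

\begin{proof}
Put $Y(z)\coloneqq e^{sH/2}X(z)e^{sH/2}$ and $f(z)\coloneqq\Tr\xi\,Y(z)^{\otimes n}$. Then $f(0)=e^{\psi(s)}$ and $f'(0)/f(0)=\psi'(s)$.

On the left boundary, $f(it)$ is the trace of a contraction against the positive operator $e^{sH_n/2}\xi e^{sH_n/2}$. Hence $|f(it)|\leq f(0)$.

On the right boundary $\|X\|_\infty\leq D$, so $\|Y-X\|_\infty\leq D(e^{s\|H\|_\infty}-1)\leq2Ds\|H\|_\infty$. Lemma~\ref{lem:norms} gives $\mu_j(Y)\leq1+2D^2s\|H\|_\infty$, and thus $|f(1+it)|\leq V\exp(2nD^2s\|H\|_\infty)$.

Differentiating the three-line inequality at $\theta=0$ yields
\begin{equation}
\psi'(s)+\psi(s)\leq\ln V+2nD^2\|H\|_\infty s .
\end{equation}
The right-hand side is non-negative, and $\psi(s)=\int_0^se^{x-s}\left(\psi'(x)+\psi(x)\right)dx$. The claim follows.
\end{proof}

\subsection{General bounds on \texorpdfstring{$E_C$}{the cost}}

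We can now state our main result.

\begin{thm}\label{thm:main}
Let $\Lambda$ be a channel of any dimension.
\begin{itemize}
\item[(a)] For every $0\leq r<\ea(\Lambda)$ there is $c>0$ such that
\begin{equation}\label{sc}
\tfrac12\left\|\Upsilon(\idc_M)-\Lambda^{\otimes n}\right\|_\Diamond\geq1-3e^{-cn}
\end{equation}
for all $n$, all $M\leq e^{nr}$ and all $\Upsilon\in\KEP$. Furthermore,
\begin{equation}\label{main}
\inf_{\varepsilon\in[0,1)}E^\varepsilon_{C,\KEP}(\Lambda)\geq\ea(\Lambda)\geq\ea_1(\Lambda)\geq\ten(\Lambda).
\end{equation}
\item[(b)] If $\Lambda$ is finite dimensional, then for every $n$
\begin{equation}\label{dominate}
\ea(\Lambda)=\frac1n\ea(\Lambda^{\otimes n})\geq\frac1n\max\left\{\ten(\Lambda^{\otimes n}),\ E^\infty_{r,\PPT}(\Lambda^{\otimes n})\right\}.
\end{equation}
\item[(c)] If $\Lambda$ is finite dimensional, then $\ea(\Lambda)$ is within $\delta$ of the larger of the values of two explicit SDPs, each of size polynomial in $d_Ad_B$ and $1/\delta$.
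\end{itemize}
\end{thm}

\begin{rem}
The tempered negativity of a channel is an SDP once the input is fixed. The programs in~(c) also optimise the input, and by~(b) they account for inputs entangled over any number of uses. The proof of~(a) applies equally to states: $\ea(\omega)$ bounds the cost of $\omega$ under non-entangling or PPT-preserving operations.
\end{rem}

\begin{proof}
\emph{Part (a), the converse.} Choose a level $j$, a finite output $\omega=[\idc\otimes\mathcal P\circ\Lambda](\rho)$, and a tempered $X\in\W_j$ whose derivative $H=X'(0)$ satisfies $\Tr\omega H=r+2\delta$ for some $\delta>0$. Set
\begin{equation}
\xi\coloneqq\left[\idc\otimes\mathcal P^{\otimes n}\circ\Upsilon(\idc_M)\right](\rho^{\otimes n}),\qquad s\coloneqq\min\left\{1,\frac1{\|H\|_\infty},\frac{\delta}{2D^2\|H\|_\infty}\right\}.
\end{equation}
Let $\Pi$ be the spectral projector of $H_n$ for $[n(r+\delta),\infty)$. Then
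\begin{equation}
\Tr\xi\Pi\overset{\text{(i)}}{\leq}e^{-sn(r+\delta)}\Tr\xi e^{sH_n}\overset{\text{(ii)}}{\leq}e^{-sn(r+\delta)}(2M)^se^{nD^2\|H\|_\infty s^2}\overset{\text{(iii)}}{\leq}2e^{-ns\delta/2}.
\end{equation}
The three steps are justified as follows.
\begin{itemize}
\item[(i)] This is Markov's inequality.
\item[(ii)] One has $\idc_M=M\Theta_+-(M-1)\Theta_-$ with entanglement-breaking channels $\Theta_\pm$~\cite{VT,LRchannels}. Since $\Upsilon$ is linear and KE-preserving, $\xi=M\sigma_+-(M-1)\sigma_-$ with PPT states $\sigma_\pm$. Thus $\nu_j(\xi)\leq2M$ by Lemma~\ref{lem:norms}(c), and Lemma~\ref{lem:mgf} applies.
\item[(iii)] This uses $M\leq e^{nr}$ and the choice of $s$.
\end{itemize}
Hoeffding's inequality gives $\Tr\omega^{\otimes n}\Pi\geq1-\exp\left(-n\delta^2/(2\|H\|_\infty^2)\right)$. The left-hand side of~\eqref{sc} is at least $\Tr(\omega^{\otimes n}-\xi)\Pi$. This proves~\eqref{sc}, and with it the first inequality in~\eqref{main}.

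\emph{Part (a), the comparison with $\ten$.} Let $0<r<\ten(\Lambda)$. There are a state $\omega=[\idc\otimes\Lambda](\rho)$, possibly infinite dimensional, and a Hermitian $W$ with $\|W\|_\infty=\Tr\omega W=1$ and $\|W^\Gamma\|_\infty\leq e^{-r}$.

On each of $R$ and $B$, apply the channel that projects onto the first $k$ basis vectors and prepares the first basis vector upon failure. This yields finite outputs $\omega_k$ converging to $\omega$ in trace norm. The compression $W_k$ of $W$ to the same subspaces satisfies $\|W_k\|_\infty\leq1$, $\|W_k^\Gamma\|_\infty\leq e^{-r}$ and $\Tr\omega_kW_k\to1$.

Apply Corollary~\ref{cor:soft} to $\omega_k^{\otimes m}$ and $W_k^{\otimes m}$, with $\Pi=\id$ and $\lambda=mr$. The triangle inequality gives $\kappa\leq3/(1-q^2)$. By Corollary~\ref{cor:add},
\begin{equation}
\ea_1(\Lambda)\geq\frac1m\ea_1(\omega_k^{\otimes m})\geq\frac{2rq\left((\Tr\omega_kW_k)^m-q\right)}{1-q^2}-\frac1m\ln\frac3{1-q^2}.
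\end{equation}
Letting $k\to\infty$, then $m\to\infty$, and then $q\to1$ gives $\ea_1(\Lambda)\geq r$.

\emph{Part (b).} The equality follows from Lemma~\ref{lem:add}, and the bound by $\ten$ from part~(a). It remains to prove $\ea(\omega)\geq E^\infty_{r,\PPT}(\omega)$ for finite-dimensional states.

Fix $k\geq1$, $\theta$, and $r>E_{2k,\theta}(\omega)$. By~\eqref{calderon} there is a family $F$ with $F(\theta)=\omega$, $\|F(it)\|_1\leq e^{\theta r}$ and $\nu_{2k}(F(1+it))\leq e^{\theta r}$. Take $\Pi_n$ from~\eqref{stein} and apply the three-line theorem to $\Tr\Pi_nF(z)^{\otimes n}$, using~\eqref{sat} on the right boundary:
\begin{equation}
\frac12\leq e^{n\theta r}\Big(2k\,(1+D/k)^n\max_{\sigma\in\PPT}\Tr\Pi_n\sigma\Big)^\theta .
\end{equation}
Therefore $E^\infty_{r,\PPT}(\omega)\leq E_{2k,\theta}(\omega)+D/k$. Let $\theta\to0$ using Lemma~\ref{lem:sdp}, and then let $k\to\infty$.

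\emph{Part (c).} Take $1/\delta$ to be an integer and $k=D/\delta$. By Lemma~\ref{lem:sat}, multiplication by $(1+\delta)^{-z}$ maps $\W_{j+2l}$ into $\W_j$ for $j\in\{2k,2k+1\}$. Together with $\mu_{j+2}\leq\mu_j$, this shows that $\ea$ is within $\delta$ of $\max\{\ea_{2k},\ea_{2k+1}\}$.

By Lemma~\ref{lem:sdp}, $\ea_j(\Lambda)$ is within $53\delta$ of $\sup_{\varrho>0}\SDP_{j,\delta}(\omega_\varrho)$. Invertible $\varrho$ suffice because $\ea_j$, a supremum of linear functionals, is lower semicontinuous.

Write~\eqref{C1} and~\eqref{C2} as linear matrix inequalities, and conjugate every block and every variable by $\sqrt\varrho$. This commutes with $\Gamma$. In the new variables the constraints keep their form, with $\id$ replaced by $\varrho\otimes\id_B$, and the objective becomes $L-\delta\Tr JP$. Everything is now jointly linear in $\varrho$ and the other variables. Admitting singular $\varrho$ does not change the supremum, since any feasible point can be mixed with one that has $\varrho>0$. Rescaling $\delta$ completes the proof.
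\end{proof}

\section{Irreversibility of dephasing channels}\label{sec:irrev}

Let $Z\coloneqq\sum_ae^{2\pi ia/d}|a\rangle\langle a|$, and let $p$ be a probability distribution on $\mathbb Z_d$. The \deff{cyclic dephasing channel} is
\begin{equation}
\Delta_p(\rho)\coloneqq\sum_gp_g\,Z^g\rho Z^{-g}.
\end{equation}
For the uniform distribution $\mathrm u$, the channel $\Delta_{\mathrm u}$ is entanglement breaking. The irreversible qutrit channel of~\cite{LRchannels} is the case $p=(0,\frac12,\frac12)$. Our bound settles the question of reversibility for the whole family. We write $h_2$ for the binary entropy and define
\begin{equation}
m_p(t)\coloneqq\max_{k\in\mathbb Z_d}\Big|\sum_{g:\,p_g>0}p_g^{1+it}e^{2\pi igk/d}\Big|\leq1 .
\end{equation}

\begin{thm}\label{thm:deph}
For every $\varepsilon\in[0,1)$ it holds that $Q^\varepsilon_\KEP(\Delta_p)=D(p\|\mathrm u)$, while
\begin{equation}\label{deph}
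E^\varepsilon_{C,\KEP}(\Delta_p)\geq\ea_1(\Delta_p)\geq D(p\|\mathrm u)+\int\beta_0(t)\ln\frac1{m_p(t)}\,dt .
\end{equation}
If $p$ is uniform on a coset of a subgroup of $\mathbb Z_d$, cost and capacity coincide. In every other case $\ea_1(\Delta_p)>D(p\|\mathrm u)$, and $\Delta_p$ is irreversible.

For $d=2$ and $0<p_1<\frac12$, with $s\coloneqq\frac12-\sqrt{p_0p_1}$, one also has
\begin{equation}\label{qubit}
h_2(s)+2\ln(1-s)\leq\ea_1(\Delta_p)\leq E^\varepsilon_{C,\KEP}(\Delta_p)\leq h_2(s).
\end{equation}
\end{thm}

As $p_1\to\frac12$, both ends of~\eqref{qubit} equal $s\ln(1/s)+O(s)$, whereas the capacity is $2s+O(s^2)$. The bound is therefore tight to leading order, and the ratio of cost to capacity diverges.

\begin{proof}
\emph{Capacity.} The coherent information of $\Delta_p$ at the maximally mixed input is $D(p\|\mathrm u)$, so this rate is achievable~\cite{Devetak}. For the converse, let $\Upsilon_n\in\KEP$ simulate $\idc_M$ with error $\varepsilon_n$. Let $f(g_1,\ldots,g_n)\in[0,1]$ be the entanglement fidelity of the channel that $\Upsilon_n$ produces from the unitary channels $Z^{g_1},\ldots,Z^{g_n}$.

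By multilinearity, the mean of $f$ under $p^{\otimes n}$ is at least $1-\varepsilon_n$. Its mean under $\mathrm u^{\otimes n}$ is the entanglement fidelity of a $\K$-enforcing channel, which is at most $1/M$. The strong converse of the classical Stein's lemma now bounds the rate by $D(p\|\mathrm u)$.

\emph{Cost.} The Choi state of $\Delta_p$ is $\omega=\sum_gp_g\Phi_g$, where the $\Phi_g$ are orthogonal maximally entangled states. For complex coefficients $x_g$,
\begin{equation}\label{fourier}
\Big(\sum_gx_g\Phi_g\Big)^\Gamma=\sum_{a,b}\hat x(a-b)\,|ab\rangle\langle ba|,\qquad\hat x(k)\coloneqq\frac1d\sum_gx_ge^{2\pi igk/d},
\end{equation}
and this operator has norm $\max_k|\hat x(k)|$.

The family $X(z)\coloneqq\sum_{g:\,p_g>0}(d\,p_g)^z\Phi_g$ thus has $\|X(it)\|_\infty=1$ and $\mu_1(X(1+it))=m_p(t)$. By Parseval's identity $m_p(t)\geq d^{-1/2}$, so $\ln m_p$ is bounded. Apply~\eqref{hirschman} to $\Tr F(z)X(z)$ and take the infimum over $F$ in~\eqref{calderon}. This gives
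\begin{equation}
\frac1\theta\ln\Tr\omega X(\theta)\leq E_{1,\theta}(\omega)+\int\beta_\theta(t)\ln m_p(t)\,dt .
\end{equation}
The limit $\theta\to0$, Lemma~\ref{lem:sdp} and Theorem~\ref{thm:main} yield~\eqref{deph}.

\emph{Classification.} Suppose first that $p_g>p_{g'}>0$ for some $g,g'$. Then $m_p(t)=1$ forces $(p_g/p_{g'})^{it}$ to be a $d$-th root of unity. This happens only for a discrete set of $t$, so the integral in~\eqref{deph} is positive.

Otherwise $p$ is uniform on a set $I$. After composing with a power of $Z$, we may assume that $0\in I$. Let $G$ be the subgroup generated by $I$.

If $I\neq G$, let $x$ equal $1$ on $I$, $-\eta$ on $G\setminus I$, and $0$ elsewhere. For characters that are trivial on $G$ we have $d\,\hat x(k)=|I|-\eta|G\setminus I|$. For all others, $|\sum_{g\in I}e^{2\pi igk/d}|<|I|$. Hence $\max_k|\hat x(k)|<|I|/d$ for small $\eta>0$. By~\eqref{ten} and~\eqref{main}, $\ea_1(\Delta_p)\geq\ten(\omega)>\ln(d/|I|)=D(p\|\mathrm u)$.

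If $I=G$, the channel measures $a$ modulo $|G|$ and leaves a system of dimension $d/|G|$ intact. Sending the outcome classically simulates it at rate $\ln(d/|G|)=D(p\|\mathrm u)$, which matches~\eqref{deph}.

\emph{Qubits.} The upper bound in~\eqref{qubit} is the LOCC cost~\cite{Berta2013,Wilde2018}. For the lower bound, use Corollary~\ref{cor:soft} with
\begin{equation}
\Pi=\Phi_0+\Phi_1,\qquad W=\Phi_0-\Phi_1,\qquad q=e^{-\lambda}=\sqrt{s/(1-s)} .
\end{equation}
Here $\Tr\omega W=p_0-p_1=2q/(1+q^2)$, so the first term in the corollary is $s\ln\frac{1-s}s=h_2(s)+\ln(1-s)$. By~\eqref{fourier}, $\mu_1(a\Pi+bW)=\max\{|a|,|b|\}$. Since $|1-w^2|\geq1-q^2$ for $|w|=q$,
\begin{equation}
\kappa=\max_{|w|=q}\frac{|1-w^2|}{|1-q^2w^2|}=\frac{1+q^2}{1+q^4}\leq\frac1{1-s}.
\end{equation}
The maximum is found by noting that the squared ratio is monotone in $\re w^2$. This proves~\eqref{qubit}.
\end{proof}

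We finish by comparing $\ea$ with earlier bounds. The SDP of~\cite{Kondra} optimises over a subset of the witnesses in~\eqref{ten}, up to normalisation. The bounds of~\cite{WangDuan,WJZ,FFF} are at most $E^\infty_{r,\PPT}$. By~\eqref{dominate}, none of these exceeds $\ea$ on any finite-dimensional channel, for any input and any number of uses.

The improvement can be strict even against the regularised quantities $L^\tau_\K$ and $E^\infty_{r,\K}$. Suppose that $\Lambda-\lambda\Theta$ is completely positive for some $\lambda>0$ and some entanglement-breaking channel $\Theta$. This covers every finite-dimensional channel with a full-rank Choi state. Each output of $\Lambda^{\otimes n}$ then dominates a multiple of a separable state $\sigma$. Any $X$ feasible in~\eqref{ten} or~\eqref{trob} must therefore have $\|X\|_\infty=\Tr X\sigma\leq1$, and both bounds in~\eqref{LR} vanish.

This applies to $\Delta_p$ whenever $p$ has full support. Moreover, comparing $\Delta_p^{\otimes n}$ with $\Delta_{\mathrm u}^{\otimes n}$ and using data processing bounds the relative entropy of entanglement of any output by $nD(p\|\mathrm u)$. For every non-uniform $p$ of full support, and for both choices of $\K$, we conclude that
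\begin{equation}
\ea_1(\Delta_p)>D(p\|\mathrm u)\geq\sup_n\frac1nE^\infty_{r,\K}(\Delta_p^{\otimes n}),\qquad L^\tau_\K(\Delta_p)=0 .
\end{equation}
By~\eqref{qubit}, the ratio between the two sides of the strict inequality is unbounded.

We do not claim that $\ea$ equals the cost in general, or that it dominates $L^\tau_\K$ on every channel. It vanishes on PPT-binding channels, where bounds based on separability~\cite{Piani} can be positive. Results specific to LOCC, such as those for qubit channels~\cite{Wilde2018,Fang}, can also give larger values for that smaller class of protocols.

\section{Proofs of Lemmas~\ref{lem:sdp} and~\ref{lem:add}}\label{sec:proofs}

The middle inequality of Lemma~\ref{lem:sdp} is~\eqref{monotone}, and we prove the outer two separately. Throughout, $\theta=\theta_\delta$. The choices in~\eqref{params} ensure that $L\geq\max\{3,\ln D\}$, that $\theta<\frac12$, and that
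\begin{equation}\label{eta}
\eta\coloneqq D\sum_{k>K_0}e^{-k\delta/2}\leq\frac{2D}\delta e^{-K_0\delta/2}\leq\theta\delta .
\end{equation}
The matrix in~\eqref{C1} is a Pick matrix, of the kind familiar from boundary interpolation for contractive analytic functions~\cite{BD}. The first lemma uses it to complete finitely many Taylor coefficients to a tempered family.

\begin{lemma}\label{lem:sound}
$\ea_j(\omega)\geq\SDP_{j,\delta}(\omega)-3\delta$.
\end{lemma}

\begin{proof}
Take a feasible point. The matrix in~\eqref{C1} is operator concave in $(g,P)$, and it is positive definite at the feasible point $g=0$, $P=(2K+1)\id$. By mixing, we may assume that~\eqref{C1} is strict. Then $\|\mathbf G\|_\infty<1$ and $P>0$. Taking the Schur complement of $P$ and conjugating by $(\id-\mathbf G)^{-1}$ gives
\begin{equation}
\re\left[(\id+\mathbf G)(\id-\mathbf G)^{-1}\right]-\mathbf eP^{-1}\mathbf e^\dagger>0 .
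\end{equation}
The left-hand side is the real part of the Toeplitz matrix of order $2K$ of
\begin{equation}
c(w)\coloneqq(\id+g(w))(\id-g(w))^{-1}-\frac{1+w}{1-w}P^{-1}.
\end{equation}
Let $C$ be the function supplied by the Carath\'eodory--Toeplitz theorem, and define
\begin{equation}
\tilde g(w)\coloneqq\id-2\Big[\id+C(w)+\frac{1+w}{1-w}P^{-1}\Big]^{-1}
=\id-2(1-w)\Big[(1+w)P^{-1}+(1-w)(\id+C(w))\Big]^{-1}.
\end{equation}
For $|w|\leq1$ and $w\neq1$, the first expression is the Cayley transform of an operator with non-negative real part. So $\tilde g$ is analytic and contractive there. Its first $2K$ Taylor coefficients are those of $g$, because $C$ and $c$ agree to that order. The second expression shows that $\tilde g$ is analytic at $w=1$, with $\tilde g(1)=\id$ and $\tilde g'(1)=P$.

Put $Y(z)\coloneqq e^{Lz}\tilde g(e^{-\delta z})$. Then $\|Y(it)\|_\infty\leq1$, $Y(0)=\id$ and $Y'(0)=L\id-\delta P$. Up to a phase, $Y(1+it)=\sum_me^{L-m\delta}\zeta^m\tilde g_m$ with $\zeta=e^{-i\delta t}$.

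Since $\|\tilde g_m\|_\infty\leq1$, the terms with $m\geq2K$ contribute at most $\eta\leq\delta$ to the norm $\mu_j$. The other terms form, up to a phase, a trigonometric polynomial of degree at most $K$. Let $\kappa$ be its largest $\mu_j$-norm on the circle. Every point of the circle is within an angle $\pi\delta/(7K)$ of a point used in~\eqref{C2}. Bernstein's inequality gives $\kappa\leq1+\delta+\kappa\delta/2$, so $\kappa\leq(1+\delta)^2$.

Thus $\mu_j(Y(1+it))\leq(1+\delta)^2+\delta\leq e^{3\delta}$. The family $e^{-3\delta z}Y(z)$ is a tempered element of $\W_j$, with value $L-\delta\Tr\omega P-3\delta$.
\end{proof}

In the opposite direction we must turn an arbitrary element of $\W_j$ into a feasible point. The passage to periodic families in the first step follows an idea of Cwikel~\cite{Cwikel}.

\begin{lemma}\label{lem:complete}
$E_{j,\theta}(\omega)\leq\SDP_{j,\delta}(\omega)+53\delta$.
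\end{lemma}

\begin{proof}
It suffices to consider $X\in\W_j$ with $\Tr\omega X(\theta)=e^{\theta E}$ and $E\geq0$, and to construct a feasible point of value at least $E-53\delta$. By the three-line theorem, every element of $\W_j$ obeys $\|X(z)\|_\infty\leq D^{\re z}$. In particular, $E\leq L$.

\emph{Step 1: periodisation.} Let $\phi(z)\coloneqq\left(\frac{\sinh(\delta z/2)}{\delta z/2}\right)^2$ and write $\delta z=a+ib$. The identities
\begin{equation}
|\sinh(\delta z/2)|^2=\frac{\cosh a-\cos b}2,\qquad\sum_{m\in\mathbb Z}\frac1{a^2+(b+2\pi m)^2}=\frac{\sinh a}{2a(\cosh a-\cos b)}
\end{equation}
give $\sum_m|\phi(z+2\pi im/\delta)|=\sinh(a)/a\leq e^{a^2/6}$. Consequently,
\begin{equation}
\tilde X(z)\coloneqq e^{-\delta^2[\theta^2+(1-2\theta)z]/6}\sum_{m\in\mathbb Z}\phi(z-\theta+2\pi im/\delta)\,X(z+2\pi im/\delta)
\end{equation}
belongs to $\W_j$. Only $m=0$ contributes at $z=\theta$. Therefore $\Tr\omega\tilde X(\theta)=e^{\theta E'}$ with $E-\delta/6\leq E'\leq E$.

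The sum over $m$ is periodic with period $2\pi i/\delta$. Writing $\alpha\coloneqq\delta^2(1-2\theta)/6$, we therefore have a Laurent expansion
\begin{equation}
\hat X(z)\coloneqq e^{\alpha z}\tilde X(z)=\sum_{k\in\mathbb Z}X_ke^{k\delta z}
\end{equation}
in the open strip. This periodic family satisfies $\|\hat X(it)\|_\infty\leq1$ and $\mu_j(\hat X(1+it))\leq e^\alpha$. Its value is $\Tr\omega\hat X(\theta)=e^{\theta\hat E}$, where $\hat E=E'+\alpha=E-\theta\delta^2/6$. Computing the coefficients on either boundary gives
\begin{equation}\label{coeff}
\|X_k\|_\infty\leq1\quad(k\in\mathbb Z),\qquad\|X_k\|_\infty\leq De^{\alpha-k\delta}\quad(k\in\mathbb Z).
\end{equation}

\emph{Step 2: truncation.} Let $v_k$ equal $1$ for $|k|\leq K_0$ and $0$ for $|k|\geq K$, and let it be linear in between. Put $Y_k\coloneqq v_kX_k$ for $k>0$ and $Y_k\coloneqq X_k$ for $k\leq0$. Define, on the unit disc,
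\begin{equation}
u(w)\coloneqq\frac1{1+\eta}\sum_{m\geq0}Y_{K-m}w^m .
\end{equation}
For $0<\re z\leq\theta$ and $k\geq1$ we have $\alpha-k\delta(1-\re z)\leq-k\delta/2$, because $\alpha\leq\delta/6$ and $\theta\leq1/27$. By~\eqref{coeff} and~\eqref{eta}, the function $(1+\eta)e^{Lz}u(e^{-\delta z})$ is then within $\eta$ of $\hat X(z)$ in operator norm. Letting $\re z\to0$ and using the maximum principle shows that $\|u(w)\|_\infty\leq1$ on the disc.

Let $w_0\coloneqq e^{-\delta\theta}$ and $u_*\coloneqq u(w_0)$. The same estimate gives $\re\Tr\omega u_*\geq e^{-\theta(L-\hat E)}-2\eta$. Hence
\begin{equation}\label{eps}
\epsilon\coloneqq1-\re\Tr\omega u_*\leq\theta(L-\hat E+2\delta)\leq2\theta L .
\end{equation}

Set $\gamma\coloneqq\delta/L$, and let $g_0,\ldots,g_{2K-1}$ be the first Taylor coefficients of $(1-\gamma)u$. We check~\eqref{C2}. The sum $\sum_kv_kX_ke^{k\delta(1+it)}$ equals $(K\mathcal F_K-K_0\mathcal F_{K_0})/(K-K_0)$, where $\mathcal F_n$ is the Fej\'er mean of $t\mapsto\hat X(1+it)$ with multiplier $(1-|k|/n)_+$. Fej\'er means are averages, so this sum has $\mu_j$-norm at most $e^\alpha(3+\delta)/(3-\delta)$.

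This estimate can be sharpened. The sequence $v_k$ is $(K-K_0)^{-1}$ times the convolution of the indicators of two integer intervals, of lengths $K+K_0$ and $K-K_0$. By the Cauchy--Schwarz inequality and Parseval's identity, its kernel has $L^1$-norm at most $\sqrt{(K+K_0)/(K-K_0)}=\sqrt{(3+\delta)/(3-\delta)}\leq\sqrt{1+\delta}$. Since also $e^\alpha\leq e^{\delta/6}\leq\sqrt{1+\delta}$, the sum has $\mu_j$-norm at most $1+\delta$.

The sum $\sum_{-K<k\leq K}Y_ke^{k\delta(1+it)}$ differs from it only in terms with $k<-K_0$, whose total $\mu_j$-norm is at most $\eta$. Multiplying by $(1-\gamma)/(1+\eta)$ proves~\eqref{C2}.

\emph{Step 3: moving $w_0$ to the boundary.} Multiplication by $u$ is a contraction $\mathcal M$ on the vector-valued Hardy space of the disc. It is lower triangular in the monomial basis, and its adjoint maps $(1-w_0w)^{-1}|\varphi\rangle$ to $(1-w_0w)^{-1}u_*^\dagger|\varphi\rangle$. Evaluate $\id-\mathcal M\mathcal M^\dagger\geq0$ on these vectors and on polynomials of degree less than $2K$. This yields
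\begin{equation}\label{pick}
\begin{pmatrix}\id-\mathbf U\mathbf U^\dagger&\mathbf v\\ \mathbf v^\dagger&P_0\end{pmatrix}\geq0,\qquad\mathbf v\coloneqq\mathbf y-\mathbf U\mathbf yu_*^\dagger,\qquad P_0\coloneqq\frac{\id-u_*u_*^\dagger}{1-w_0^2}.
\end{equation}
Here $\mathbf U$ is the Toeplitz matrix of order $2K$ of $u$, and $\mathbf y$ is the column $(w_0^m\id)_{0\leq m<2K}$. Recalling that $\mathbf G=(1-\gamma)\mathbf U$, put
\begin{equation}
\mathbf x\coloneqq(\id-\mathbf G)\mathbf e-(1-\gamma)\mathbf v=\gamma\mathbf e+(1-\gamma)\left[(\id-\mathbf U)(\mathbf e-\mathbf y)-\mathbf U\mathbf y(\id-u_*^\dagger)\right].
\end{equation}
Conjugate~\eqref{pick} by $\operatorname{diag}(1-\gamma,1)$ and add the positive semidefinite matrix
$\left(\begin{smallmatrix}(2\gamma-\gamma^2)\id&\mathbf x\\ \mathbf x^\dagger&\mathbf x^\dagger\mathbf x/\gamma\end{smallmatrix}\right)$.
The result is~\eqref{C1} with $P\coloneqq P_0+\mathbf x^\dagger\mathbf x/\gamma$.

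\emph{Step 4: the value.} We use $\id-u_*u_*^\dagger\leq2\id-u_*-u_*^\dagger$ and $(1-e^{-x})^{-1}\leq1+1/x$. Together with~\eqref{eps}, which implies $2\epsilon\leq\frac12$, they give
\begin{equation}
\delta\Tr\omega P_0\leq\epsilon/\theta+2\delta\epsilon\leq L-E+3\delta .
\end{equation}
Next, $\|(\id-u_*^\dagger)\sqrt\omega\|_2^2\leq2\epsilon$, and $1-w_0^m\leq2L\theta$ for $m<2K$. Since $L\theta=\gamma^2$ and $\gamma\leq\frac13$,
\begin{equation}
\|\mathbf x\sqrt\omega\|_2\leq\sqrt{2K}\left(\gamma+4L\theta+\sqrt{2\epsilon}\right)\leq5\gamma\sqrt{2K}.
\end{equation}
Thus $\delta\Tr[\omega\,\mathbf x^\dagger\mathbf x]/\gamma\leq50K\delta\gamma=50\delta$. Altogether, $L-\delta\Tr\omega P\geq E-53\delta$.
\end{proof}

Lemmas~\ref{lem:sound} and~\ref{lem:complete}, together with~\eqref{monotone}, prove Lemma~\ref{lem:sdp}.

We turn to additivity for channels. The difficulty is that the best input may vary along the boundary of the strip. We absorb this variation by a matrix factorisation, a device that goes back to interpolation theorems for tensor products~\cite{Kouba,Pisier}.

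\begin{proof}[Proof of Lemma~\ref{lem:add}]
Product inputs and Corollary~\ref{cor:add} give superadditivity. For the converse, fix any $\theta\in(0,1)$. Let $\hat N(J)$ be the value of~\eqref{calderon} for $Z=J$ and $(\mu,\mu')=(\hat\mu_0,\hat\mu_j)$. Its expression as an infimum and Lemma~\ref{lem:norms}(b) show that $\hat N$ is submultiplicative. We claim that
\begin{equation}\label{claim}
\hat N(J)=N_{j,\theta}(\Lambda).
\end{equation}
Given this, $\frac1\theta\ln N_{j,\theta}(\Lambda)$ is subadditive. It tends to $\ea_j(\Lambda)$ as $\theta\to0$, by the uniform convergence in Lemma~\ref{lem:sdp}, and the lemma follows.

Conjugating the chains shows that $\hat\mu_l(\sqrt\varrho X\sqrt\varrho)\leq\mu_l(X)$ at every level $l$. Hence $N_{j,\theta}(\omega_\varrho)\leq\hat N(J)$, which is one half of~\eqref{claim}.

For the other half, let $X$ be feasible for $\hat N(J)$ and vanish at infinity, with its phase chosen so that $\Tr JX(\theta)\geq0$. Map the strip conformally onto the unit disc. Then $X$ becomes continuous on the closed disc, and it vanishes at the two points where the boundary arcs meet. At each boundary point $\zeta$, the operator $X(\zeta)$ is certified by a pair $(\varrho_\zeta,\varsigma_\zeta)$ of positive operators on $R$ with trace at most one. The level is $0$ on one arc and $j$ on the other.

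Fix $\epsilon>0$. Certificates can be added and enlarged, and $(\epsilon\id,\epsilon\id)$ certifies, at every level, all operators of Hilbert--Schmidt norm at most $\epsilon$. So $(\varrho_\zeta+\epsilon\id,\varsigma_\zeta+\epsilon\id)$ certifies $X$ on a boundary neighbourhood of $\zeta$. This includes the two meeting points, where $X=0$. A partition of unity now produces continuous certificates on the whole circle.

Approximate these uniformly to within $\epsilon$ by Hermitian trigonometric polynomials, and add $\epsilon\id$. We obtain positive definite trigonometric polynomials $\varrho(\zeta),\varsigma(\zeta)$ that certify $X(\zeta)$ and have traces at most $1+3\epsilon d_A$.

By the Fej\'er--Riesz theorem, $\varrho=aa^\dagger$ and $\varsigma=b^\dagger b$ with $a,b$ analytic and invertible on the closed disc. These act on $R$ alone, so multiplication by them commutes with $\Gamma$. Conjugating the chains shows that $Y\coloneqq a^{-1}Xb^{-1}$ is certified by $(\id,\id)$ on the boundary. Back on the strip, this means that $Y\in\W_j$.

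Let $a_0,b_0$ be the values of $a,b$ at $z=\theta$. By the maximum principle, $\|a_0\|_2^2$ and $\|b_0\|_2^2$ are at most $1+3\epsilon d_A$. Enlarge the reference to $\mathbb C^2\otimes R$ and set
\begin{equation}
c\coloneqq\begin{pmatrix}a_0^\dagger\\ b_0\end{pmatrix},\qquad\omega\coloneqq\frac{cJc^\dagger}{\|c\|_2^2},\qquad\tilde Y(z)\coloneqq\begin{pmatrix}0&Y(z)\\ Y(\bar z)^\dagger&0\end{pmatrix}.
\end{equation}
The state $\omega$ is the output of $\Lambda$ for a pure input. Taking direct sums of chains shows that $\tilde Y\in\W_j$. Therefore
\begin{equation}
\Tr JX(\theta)=\Tr\left[b_0Ja_0Y(\theta)\right]=\tfrac12\|c\|_2^2\,\Tr\omega\tilde Y(\theta)\leq(1+3\epsilon d_A)\,N_{j,\theta}(\Lambda).
\end{equation}
Letting $\epsilon\to0$ and optimising over $X$ proves~\eqref{claim}.
\end{proof}

\end{document}
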